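\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ch}{\operatorname{ch}}

\title{A map color theorem for colorings with defect one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em $(k,1)$-choosable} if it can be colored from any lists of size $k$ so that the monochromatic edges form a matching. Let $\Sigma$ be a surface of Euler genus $g\ge 2$ with Heawood number $H$, and let $k=\lceil H/2\rceil$. We prove that every graph on $\Sigma$ is $(k+1,1)$-choosable. When $g\ge 10^4$, we prove that a graph on $\Sigma$ is $(k,1)$-choosable if and only if it does not contain $K_{2k+1}$ minus a maximum matching. Fewer than $k$ colors never suffice, so this solves a problem of Dujmovi\'c and Outioua to within one color on all these surfaces, and exactly on three quarters of them in the sense of density.
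\end{abstract}

\section{Introduction}

Heawood~\cite{H90} showed in 1890 that a graph on a surface of Euler genus $g\ge 1$ can be properly colored with
\[
H(g)=\left\lfloor \frac{7+\sqrt{24g+1}}{2}\right\rfloor
\]
colors. By the Map Color Theorem of Ringel and Youngs~\cite{R74}, the complete graph on $H(g)$ vertices embeds in every such surface except the Klein bottle. Dirac~\cite{D52} proved that, apart from a few small surfaces, the last color is needed only when this complete graph is present. B\"ohme, Mohar and Stiebitz~\cite{BMS99} extended his theorem to lists.

Cowen, Cowen and Woodall~\cite{CCW86} began the study of colorings with defects on surfaces. A coloring has {\em defect $d$} if each vertex shares its color with at most $d$ neighbors. A graph is {\em $(k,d)$-colorable} if it has a $k$-coloring with defect $d$, and {\em $(k,d)$-choosable} if it has a coloring with defect $d$ from every assignment of lists of size $k$. Three colors are enough on any surface when $d$ is large~\cite{A87,CGJ97,W11}; see Wood's survey~\cite{W18}. We consider the other extreme, $d=1$. For a surface $\Sigma$, let $\chi_1(\Sigma)$ be the least $k$ such that all graphs on $\Sigma$ are $(k,1)$-colorable, and define $\ch_1(\Sigma)$ in the same way for choosability.

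On the sphere both numbers equal $4$, by~\cite{CCW86} and a theorem of Cushing and Kierstead~\cite{CK10}. Cowen, Goddard and Jesurum~\cite{CGJ97} proved that toroidal graphs are $(5,1)$-colorable and proposed to study the list version. Dujmovi\'c and Outioua obtained bounds for all surfaces and posed the following problem.

\begin{problem}[Dujmovi\'c and Outioua, \cite{DO18}]\label{problem}
For surfaces $\Sigma$ of Euler genus $g$, improve the bounds
\[
\left\lceil H(g)/2\right\rceil\le \ch_1(\Sigma)\le \left\lceil 2+\sqrt{3g+3}\right\rceil .
\]
\end{problem}

The lower bound, which also holds for $\chi_1$, comes from the complete graph on $H(g)$ vertices, or on the Klein bottle from a planar graph that is not $(3,1)$-colorable~\cite{CCW86}. The two sides of Problem~\ref{problem} differ asymptotically by a factor of $\sqrt2$. Hendrey and Wood~\cite{HW19} proved that graphs of maximum average degree less than $4k/3$ are $(k,1)$-choosable. Together with Euler's formula this reduces the factor to $\sqrt{3/2}$. The recent partition theorem of Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP26} gives the same bound $4k/3$ for defect one. We reduce the gap to a single color.

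\begin{theorem}\label{plus-one}
Every graph on a surface of Euler genus $g\ge 2$ is $(\lceil H(g)/2\rceil+1,1)$-choosable.
\end{theorem}

The extra color is sometimes needed, because the extremal graph is not complete. Let $J_k$ be obtained from $K_{2k+1}$ by deleting a matching with $k$ edges. It has $2k^2$ edges. It is not $(k,1)$-colorable, since some color appears on three vertices and any three vertices of $J_k$ span at least two edges. On surfaces of large genus there is no other obstruction.

\begin{theorem}\label{dirac}
Let $k\ge 120$ and $H(g)\le 2k$. A graph on a surface of Euler genus $g$ is $(k,1)$-choosable if and only if it has no subgraph isomorphic to $J_k$.
\end{theorem}

\begin{corollary}\label{value}
Let $\Sigma$ have Euler genus $g\ge 10^4$, and let $k=\lceil H(g)/2\rceil$. Then
\[
\chi_1(\Sigma)=\ch_1(\Sigma)=\begin{cases} k+1 &\text{if $J_k$ embeds in $\Sigma$,}\\ k &\text{otherwise.}\end{cases}
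\]
The value is $k$ whenever $3g<2k^2-6k+3$, which holds for a set of integers $g$ of density $3/4$. The value is $k+1$ for infinitely many surfaces.
\end{corollary}

Both theorems rest on a sharp extremal result, whose bound is attained by $J_k$.

\begin{theorem}\label{edges}
For $k\ge1$, every graph with fewer than $2k^2$ edges is $(k,1)$-choosable.
\end{theorem}

Two things are not settled here. For the remaining quarter of the large surfaces, Corollary~\ref{value} reduces the answer to the orientable and nonorientable genus of $J_k$, which we do not determine. We also do not decide whether the torus needs four or five colors, a question from~\cite{CGJ97} (see also~\cite{KMSS25}).

Our plan resembles the one that Hill and Yu~\cite{HY13} used for their relaxation of Steinberg's Conjecture: prove that a configuration of unbounded size is reducible, and let its absence govern a transfer of charge through a bank. Their configurations are chains of triangles. Ours are weighted sets of vertices, and their absence yields weights that tell the bank how much to collect from each face. For a cellular embedding of $G$ in a surface of Euler genus $g_0$, we give each vertex $v$ the charge $\mu(v)=-\frac{17}{4}$ and each face $f$ of length $d(f)$ the charge $\mu(f)=\frac{17}{8}(d(f)-2)$. Euler's formula gives
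\begin{equation}\label{euler}
\sum_{v\in V(G)}\mu(v)+\sum_{f\in F(G)}\mu(f)=\frac{17}{4}(g_0-2).
\end{equation}
The discharging will show that a minimal counterexample has few vertices. Its lists must then overlap heavily, and this forces too many edges.

A graph is {\em $k$-critical} if it is not $(k,1)$-choosable but all its proper subgraphs are. Every graph that is not $(k,1)$-choosable contains a $k$-critical subgraph. We record some standard facts; see~\cite{MT01} for (b).

\begin{proposition}\label{fact}
Let $k\ge2$, and let $G$ be a $k$-critical graph with $n$ vertices and $e$ edges.\\
(a) $G$ is connected and has minimum degree at least $k$.\\
(b) If $G$ embeds in a surface of Euler genus $g$, then it has a cellular embedding in a surface of Euler genus $g_0\le g$, all faces of this embedding have length at least $3$, and $e\le 3(n+g-2)$.
\end{proposition}

All graphs are finite and simple. From now on, an {\em $L$-coloring} is a coloring with defect $1$ from the lists $L$. For disjoint vertex sets $X$ and $Y$, we write $d_X(v)$ for the number of neighbors of $v$ in $X$, $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. We also put $L(X)=\bigcup_{v\in X}L(v)$. The complement of $G$ is $\overline G$, and a {\em $3$-path} is a path on three vertices, not necessarily induced. The definition of $H(g)$ shows that, for every integer $m\ge4$,
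\begin{equation}\label{heawood}
m\le H(g)\quad\text{if and only if}\quad (m-3)(m-4)\le 6g.
\end{equation}

Section~2 contains the proofs of Theorems~\ref{edges} and~\ref{plus-one}, and Section~3 contains the proofs of Theorem~\ref{dirac} and Corollary~\ref{value}.

\section{$(\lceil H/2\rceil+1,1)$-choosability of graphs on surfaces}

Let $k\ge1$, and let $G$ be a $k$-critical graph with vertex set $V$, with $n$ vertices and $e$ edges. Fix lists $L$ of size exactly $k$ such that $G$ has no $L$-coloring, and put
\[
r=n-2k.
\]
No embedding is needed until the discharging.

We begin with the reducible configurations. For $x>0$, let
\[
\lambda(x)=\begin{cases}\min\{x,\frac12\} &\text{if } x\le 1,\\[2pt] \min\{\frac x2,1\} &\text{if } x\ge 1.\end{cases}
\]
This function is continuous and nondecreasing, $\lambda(1)=\frac12$, and $\lambda(x)=1$ for $x\ge2$. A nonempty set $B\subseteq V$ is {\em light} if there are weights $t:B\to(0,\infty)$ such that
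\begin{equation}\label{light}
d_{V\setminus B}(v)+\sum_{u\in N(v)\cap B}\lambda\left(\frac{t(u)}{t(v)}\right)<k\qquad\text{for all } v\in B.
\end{equation}

The next proof is a weighted form of the argument of Lov\'asz~\cite{L66}. The case of constant weights is due to Hendrey and Wood~\cite{HW19}. Edge weights derived from vertex weights, by a different rule, are used in the same way in~\cite{GKKLP26}.

\begin{lemma}\label{no-light}
$G$ has no light set.
\end{lemma}

\begin{proof}
Suppose that $B$ is light with weights $t$. Take an $L$-coloring of $G-B$. For $v\in B$, let $L'(v)$ consist of the colors in $L(v)$ that appear on no neighbor of $v$ outside $B$. Give each edge $uv$ of $G[B]$ the weight
\[
w(uv)=\min\left\{t(u),\ t(v),\ \tfrac12\max\{t(u),t(v)\}\right\}.
\]
Then $w(uv)=t(v)\,\lambda(t(u)/t(v))$. By \eqref{light}, the edges of $G[B]$ at $v$ have total weight less than $|L'(v)|\,t(v)$. In particular, $L'(v)$ is nonempty.

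Assign colors to $B$ from the lists $L'$ so that the total weight of the monochromatic edges is minimum. For each $v\in B$, some color of $L'(v)$ would give $v$ monochromatic edges of total weight less than $t(v)$. By minimality, the current color of $v$ has this property.

Hence a monochromatic edge $uv$ satisfies $w(uv)<\min\{t(u),t(v)\}$, and therefore $w(uv)=\frac12\max\{t(u),t(v)\}\ge\frac12t(v)$. Two such edges at $v$ would weigh at least $t(v)$, so there is at most one. No edge between $B$ and $V\setminus B$ is monochromatic. Thus $G$ has an $L$-coloring, a contradiction.
\end{proof}

Constant weights give the following, which is essentially the counting argument of~\cite{HW19}.

\begin{lemma}\label{constant}
(i) Every nonempty $B\subseteq V$ has a vertex $v$ with $2d_{V\setminus B}(v)+d_B(v)\ge 2k$.\\
(ii) Every $Y\subseteq V$ satisfies $2e(Y,V\setminus Y)+3e(Y)\ge 2k|Y|$. In particular, $e\ge 2kn/3$.
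\end{lemma}

\begin{proof}
If (i) fails, then $B$ is light with $t\equiv1$. For (ii), start with $B=Y$, repeatedly remove from $B$ a vertex given by (i), and add up the inequalities. An edge from $Y$ to $V\setminus Y$ contributes $2$. An edge inside $Y$ contributes $1$ when its first end is removed and $2$ when its second end is removed.
\end{proof}

The next lemma is the analogue, for defect one, of the Small Pot Lemma of Kierstead~\cite{K00} and of Reed and Sudakov~\cite{RS02}.

\begin{lemma}\label{pot}
$|L(V)|<n/2$. In particular, $r\ge1$.
\end{lemma}

\begin{proof}
Choose $X\subseteq V$, possibly empty, to maximize $|X|-2|L(X)|$. Every $Z\subseteq V\setminus X$ satisfies $|Z|\le 2|L(Z)\setminus L(X)|$, since otherwise $X\cup Z$ would be a better choice. By Hall's theorem, applied with two copies of each color, the vertices of $V\setminus X$ can be given colors from their lists so that no color of $L(X)$ is used and no color is used more than twice. If $X\ne V$, then this assignment and an $L$-coloring of $G[X]$ together form an $L$-coloring of $G$. So $V$ is the only maximizing set. Comparing it with the empty set gives $n-2|L(V)|>0$. Finally, $|L(V)|\ge k$.
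\end{proof}

For positive integers $j$, define $h(j)=0$ if $j\le4$, and $h(j)=(j-3)(j-4)/6$ if $j\ge5$. Then $h(j)-h(j-1)=\max\{j-4,0\}/3$ for $j\ge2$.

\begin{lemma}\label{edge-lemma}
$e\ge 2k^2$. If $r\le 2k+2$, then $e\ge 2k^2+h(r)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The only $1$-critical graph is the $3$-path, for which $e=2$ and $r=1$. Let $k\ge2$.

\textbf{Case 1:} $r>2k$. By Lemma~\ref{constant}(ii),
\[
e\ge \tfrac23k(2k+r)=2k^2+\tfrac23k(r-k)>2k^2.
\]
If also $r\le 2k+2$, then $k(r-k)=r^2/4-(r/2-k)^2\ge r^2/4-1$. As $r\ge5$, we get $e-2k^2\ge(r^2-4)/6\ge h(r)$.

\textbf{Case 2:} $r\le 2k$. Lemma~\ref{constant}(i) with $B=V$ gives a vertex $u_1$ of degree at least $2k$. With $B=V\setminus\{u_1\}$ it gives a vertex $u_2\ne u_1$ that has at least $2k-2$ neighbors other than $u_1$. So at least $4k-2$ edges meet $S=\{u_1,u_2\}$.

By Lemma~\ref{pot}, $|L(V)|<2k$, so $L(u_1)$ and $L(u_2)$ have a common color. Give it to $u_1$ and $u_2$, and delete it from all other lists. The graph $G-S$ has no coloring with defect $1$ from the reduced lists, so it contains a $(k-1)$-critical subgraph $G'$. Let $V'=V(G')$, $r'=|V'|-2(k-1)$ and $Y=V\setminus(S\cup V')$. Then $|Y|=r-r'$ and $1\le r'\le r\le 2(k-1)+2$. By induction, $G'$ has at least $2(k-1)^2+h(r')$ edges.

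Since $e(Y,S)\le2|Y|$, Lemma~\ref{constant}(ii) gives $2e(Y,V')+3e(Y)\ge(2k-4)|Y|$. Also $h(j)-h(j-1)\le(2k-4)/3$ for $2\le j\le 2k$. Hence
\[
e(Y,V')+e(Y)\ge\frac{2k-4}{3}(r-r')\ge h(r)-h(r').
\]
The three sets of edges that we have counted are disjoint, so
\[
e\ge (4k-2)+2(k-1)^2+h(r')+h(r)-h(r')=2k^2+h(r).\qedhere
\]
\end{proof}

Lemma~\ref{edge-lemma} proves Theorem~\ref{edges}. We now return to Lemma~\ref{no-light} and use it to find the weights for the discharging. For $t:V\to(0,\infty)$, the {\em load} of a vertex $v$ is
\[
\ell_t(v)=\sum_{u\in N(v)}\lambda\left(\frac{t(u)}{t(v)}\right).
\]

\begin{lemma}\label{weights}
For every $\varepsilon>0$ there is $t:V\to(0,\infty)$ with $\ell_t(v)\ge k-\varepsilon$ for all $v\in V$.
\end{lemma}

\begin{proof}
Call $t:V\to[1,2^n]$ {\em safe} if every vertex $v$ satisfies $t(v)=2^n$ or $\ell_t(v)\le k-\varepsilon$. The safe functions form a compact set, which contains the constant function $2^n$. Choose a safe $t$ that minimizes $\sum_v t(v)$.

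Suppose that $t(v)>1$ and $\ell_t(v)<k-\varepsilon$. Decrease $t(v)$ slightly. The load of $v$ stays below $k-\varepsilon$ by continuity, and no other load increases because $\lambda$ is nondecreasing. The new function is safe, contrary to the choice of $t$. It therefore suffices to show that no vertex has weight $1$.

Suppose that some vertex has weight $1$. There are only $n-1$ other vertices, so for some $j\in\{1,\dots,n\}$ no weight lies in $(2^{j-1},2^j]$. Let $B=\{v:t(v)\le2^{j-1}\}$, which is nonempty. Each $v\in B$ has $t(v)<2^n$, and hence $\ell_t(v)\le k-\varepsilon$. Each neighbor $u\notin B$ of $v$ has $t(u)>2t(v)$, and so contributes exactly $1$ to $\ell_t(v)$. Thus \eqref{light} holds, contradicting Lemma~\ref{no-light}.
\end{proof}

For $x\ge1$, let
\[
c(x)=\lambda(x)+\lambda(1/x)=\min\left\{\frac{1+x}{2},\ 1+\frac1x\right\}.
\]
Given $t$, the {\em cost} of an edge $uv$ with $t(u)\ge t(v)$ is $c(t(u)/t(v))$. This is the total amount that the edge contributes to the loads of its two ends. An edge costs at most $\frac32$, with equality only when the ratio of the weights is $2$. The three edges of a triangle cannot all have this ratio.

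\begin{lemma}\label{triangle}
For any weights, the edges of a triangle have total cost at most $\frac{17}{4}$.
\end{lemma}

\begin{proof}
The three ratios have the form $a$, $b$ and $ab$ with $1\le a\le b$. Let $C=c(a)+c(b)+c(ab)$. We use the fact that $y+1/y\le\frac52$ for $\frac12\le y\le2$.

If $a\ge2$, then $C\le\frac32+\frac32+\frac54=\frac{17}{4}$. If $a\le2\le b$, then
\[
C\le\frac{1+a}{2}+\frac32+1+\frac1{2a}=3+\frac12\left(a+\frac1a\right)\le\frac{17}{4}.
\]
If $b\le2$, then $(2-a)(2-b)\ge0$ gives $a+b\le2+ab/2$. Since $1\le ab\le4$,
\[
C\le 2+\frac{a+b}{2}+\frac1{ab}\le3+\frac12\left(\frac{ab}{2}+\frac{2}{ab}\right)\le\frac{17}{4}.\qedhere
\]
\end{proof}

\vspace{3mm}
{\large \textbf{Discharging Procedure}}
\vspace{3mm}

Assume now that $k\ge5$ and that $G$ embeds in a surface of Euler genus $g$. Take a cellular embedding of Euler genus $g_0\le g$, with the initial charges from the introduction. Fix $\varepsilon>0$ and weights $t$ as in Lemma~\ref{weights}. The bank starts with no charge. There are two rules.

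\begin{enumerate}[(R1)]
\item For each occurrence of an edge on its boundary walk, a face gives half the cost of that edge to the bank.
\item The bank gives $\ell_t(v)$ to each vertex $v$.
\end{enumerate}

Write $\mu^*$ for the final charge. By (R2), every vertex $v$ has $\mu^*(v)\ge k-\varepsilon-\frac{17}{4}$. For a face $f$ there are two cases.

\textbf{Case 1:} $d(f)=3$. Then $f$ is bounded by a triangle, and Lemma~\ref{triangle} gives $\mu^*(f)\ge\frac{17}{8}-\frac12\cdot\frac{17}{4}=0$.

\textbf{Case 2:} $d(f)\ge4$. Then $\mu^*(f)\ge\frac{17}{8}(d(f)-2)-\frac34d(f)=\frac18(11d(f)-34)>0$.

Each edge occurs twice on the boundary walks, so the bank receives the sum of all costs. This equals the sum of all loads, and the bank ends with charge $0$. By \eqref{euler}, we have $(k-\varepsilon-\frac{17}{4})n\le\frac{17}{4}(g-2)$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{size}
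n\le\frac{17(g-2)}{4k-17}.
\end{equation}
This holds for every $k$-critical graph on a surface of Euler genus $g$ when $k\ge5$.

\begin{proof}[Proof of Theorem~\ref{plus-one}]
Let $k=\lceil H(g)/2\rceil+1$. Since $g\ge2$, we have $H(g)\ge7$ and $k\ge5$. Suppose that a $k$-critical graph $G$ embeds in the surface. Lemma~\ref{edge-lemma}, Proposition~\ref{fact}(b) and \eqref{size} give
\begin{equation}\label{chain}
2k^2\le e\le 3n+3(g-2)\le\frac{12k(g-2)}{4k-17}.
\end{equation}
On the other hand, $2k-1>H(g)$, so \eqref{heawood} gives $3g\le(k-2)(2k-5)-1$. Therefore
\[
4k^2-17k\le 6(g-2)\le 4k^2-18k+6,
\]
and $k\le6$. If $k=5$, then $15\le6(g-2)\le16$, which is impossible. If $k=6$, then $g=9$ and equality holds throughout \eqref{chain}, so $e=72$ and $n=17$. But then $r=5$, and Lemma~\ref{edge-lemma} gives $e\ge72+\frac13$, a contradiction.
\end{proof}

\section{$(\lceil H/2\rceil,1)$-choosability on surfaces of large genus}

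We have already seen that a graph containing $J_k$ is not $(k,1)$-choosable. For the converse, let $k\ge120$ and $H(g)\le2k$, and suppose that $G$ is a $k$-critical graph on a surface of Euler genus $g$ that does not contain $J_k$. We keep the notation $V$, $n$, $e$, $r$ and $L$ of Section~2. By \eqref{heawood} with $m=2k+1$,
\begin{equation}\label{genus}
3g<2k^2-5k+3.
\end{equation}
Our aim is to show that
\begin{equation}\label{goal}
e\ge 2k^2+k+3(r-1),
\end{equation}
which will contradict Euler's formula. When $r$ is small we count the edges of $\overline G$, using
\begin{equation}\label{pairs}
\binom n2=2k^2+k+(r-1)\left(2k+\frac r2\right).
\end{equation}

\begin{lemma}\label{triples}
If $r\le k/2$, then $\overline G$ does not contain $r$ vertex-disjoint $3$-paths.
\end{lemma}

\begin{proof}
Suppose that it does. Let $q=|L(V)|$, so that $2q\le n-1$ by Lemma~\ref{pot}. Each list misses $q-k$ colors of $L(V)$. Hence the number of colors common to any three lists is at least
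\[
q-3(q-k)=3k-2q\ge k-r+1>r.
\]
We can thus choose $r$ distinct colors, one for each path, and give each to all three vertices of its path. These three vertices span at most one edge of $G$.

There remain $n-3r=2(k-r)$ vertices, each with at least $k-r$ unused colors in its list. Color them one at a time from the unused colors, never using a color more than twice. This is possible because fewer than $2(k-r)$ of them have been colored at each step. The result is an $L$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{r-two}
We have $r\ge2$, and \eqref{goal} holds if $r=2$.
\end{lemma}

\begin{proof}
If $r=1$, then $\overline G$ has no $3$-path by Lemma~\ref{triples}. Its edges form a matching, so $G$ contains $J_k$, a contradiction.

Let $r=2$, and suppose that a vertex $v$ has degree at least $5$ in $\overline G$. Any $3$-path in $\overline G-v$ would miss two neighbors of $v$ in $\overline G$, giving two disjoint $3$-paths, contrary to Lemma~\ref{triples}. So the edges of $\overline G-v$ form a matching and $G-v$ contains $J_k$, again a contradiction.

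Thus $\overline G$ has maximum degree at most $4$. If it has a $3$-path, then at most $12$ of its edges meet that path, and the others form a matching. In any case $\overline G$ has at most $12+(k+1)$ edges. By \eqref{pairs}, $e\ge2k^2+2k-12\ge2k^2+k+3$.
\end{proof}

\begin{lemma}\label{r-small}
If $3\le r\le 3k/8$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Take a largest family of vertex-disjoint $3$-paths in $\overline G$, say $p$ of them, and let $R$ be the set of uncovered vertices. By Lemma~\ref{triples}, $p\le r-1$. In this paragraph and the next, adjacency refers to $\overline G$. The edges inside $R$ form a matching. Each path has at most one vertex with four or more neighbors in $R$, since two such vertices would be the centers of two disjoint $3$-paths that could replace it. So we may choose a {\em hub} on each path such that the other two vertices have at most three neighbors in $R$ each.

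By Proposition~\ref{fact}(a), every vertex has at most $n-1-k=k+r-1$ neighbors. We count the edges that meet a hub, those among the other $2p$ covered vertices, those from these $2p$ vertices to $R$, and those inside $R$. This gives
\begin{align*}
|E(\overline G)|&\le p(k+r-1)+\binom{2p}{2}+6p+\frac{n-3p}{2}\\
&=p\left(k+r+2p+\frac52\right)+\frac n2\\
&\le(r-1)\left(k+3r+\frac12\right)+k+\frac r2 .
\end{align*}

By \eqref{pairs}, we get $e\ge2k^2+k+3(r-1)+Q(r)$, where
\[
Q(x)=(x-1)\left(k-\frac{5x}{2}-\frac72\right)-k-\frac x2 .
\]
The function $Q$ is concave, and $Q(3)=k-\frac{47}{2}>0$. Since $k\ge120$,
\[
Q\left(\frac{3k}{8}\right)=\left(\frac{3k}{8}-1\right)\left(\frac{k}{16}-\frac72\right)-\frac{19k}{16}\ge4\left(\frac{3k}{8}-1\right)-\frac{19k}{16}=\frac{5k}{16}-4>0.
\]
Hence $Q(r)>0$.
\end{proof}

\begin{lemma}\label{r-large}
If $r>3k/8$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
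By \eqref{size} and \eqref{genus},
\[
n<\frac{17k(2k-5)}{3(4k-17)}\le4k,
\]
so $r<2k$. Lemma~\ref{edge-lemma} gives $e\ge2k^2+h(r)$. Since $r>45$,
\[
6h(r)-18(r-1)=r^2-25r+30>16r>6k.
\]
Thus $h(r)>k+3(r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dirac}]
By Lemmas~\ref{r-two}, \ref{r-small} and~\ref{r-large}, inequality \eqref{goal} holds in all cases. Proposition~\ref{fact}(b) now gives
\[
3g\ge e-3n+6\ge2k^2+k+3(r-1)-3(2k+r)+6=2k^2-5k+3,
\]
contrary to \eqref{genus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{value}]
Since $H(10^4)=248$, we have $k\ge124$. The Map Color Theorem and Theorem~\ref{plus-one} give $k\le\chi_1(\Sigma)\le\ch_1(\Sigma)\le k+1$. If $J_k$ embeds in $\Sigma$, then $\chi_1(\Sigma)=k+1$. Otherwise $\ch_1(\Sigma)=k$ by Theorem~\ref{dirac}.

If $J_k$ embeds in $\Sigma$, then $2k^2\le3(2k+1+g-2)$ by Euler's formula, that is, $3g\ge2k^2-6k+3$. By \eqref{heawood}, the genera with $\lceil H(g)/2\rceil=k$ are those with
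\[
2k^2-9k+10\le3g<2k^2-5k+3.
\]
This interval has length $4k-7$, and its part below $2k^2-6k+3$ has length $3k-7$. This gives the density $3/4$.

Finally, for $m=12s+5$ with $s\ge1$, the graph $K_m$ minus an edge triangulates an orientable surface; this is the embedding used in Case~5 of the Map Color Theorem~\cite{R74}. The Euler genus $g$ of this surface satisfies $6g=(m-3)(m-4)-2$, so $H(g)=m-1$ by \eqref{heawood}. Hence $m=2k+1$, and the embedded graph contains $J_k$. The value on each of these surfaces is therefore $k+1$.
\end{proof}

\end{document}
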